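\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Sobolev--Lorentz and P\'olya--Szeg\H o inequalities]{Sharp Sobolev--Lorentz and P\'olya--Szeg\H o inequalities beyond Alvino's range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvino found the best constant in the Sobolev--Lorentz inequality $\|u\|_{p^*,q}\le C\|\nabla u\|_{p,q}$ on $\R^n$ for $1\le q\le p<n$. His constant does not depend on $q$, and a published theorem asserts that it remains valid for all $q>p$. We show that this is false for every $n\ge2$ and $1<p<n$. The constant is valid exactly for $q\le q_0$, where the critical index $q_0$ is finite and larger than $(n-1)p/(n-p)$. Beyond $q_0$ the best constant increases strictly. For $q=\infty$ we compute it and give an extremal function. The number $q_0-1$ is determined up to absolute constants, and the asymptotic behaviour of $q_0$ and of the best constant is found as $p^*\to\infty$. We also obtain the best constant in the P\'olya--Szeg\H o inequality in $L^{p,q}$ for every $q>p$. It is always larger than one.
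\end{abstract}

\maketitle

For $1<p<\infty$ and $1\le q\le\infty$, the Lorentz space $L^{p,q}$ consists of the measurable functions $f$ for which $\|f\|_{p,q}=\|t^{1/p}f^*(t)\|_{L^q(dt/t)}$ is finite, where $f^*$ is the decreasing rearrangement of $f$. This functional is a norm for $q\le p$ and only a quasi-norm for $q>p$. Let $1<p<n$ and $p^*=np/(n-p)$, and let $\omega_n$ be the volume of the unit ball of $\R^n$. In 1977 Alvino \cite{A} proved that for $1\le q\le p$ and functions $u$ vanishing at infinity,
\begin{equation}\label{eq:alvino}
\|u\|_{p^*,q}\le A_{n,p}\|\nabla u\|_{p,q},\qquad A_{n,p}=\frac p{n-p}\,\omega_n^{-1/n},
\end{equation}
and that the constant is the best possible. The case $q=p$ is equivalent to the sharp Hardy inequality. The proof rests on the P\'olya--Szeg\H o inequality $\|\nabla u^\star\|_{p,q}\le\|\nabla u\|_{p,q}$ for the symmetric rearrangement $u^\star$, and this is where $q\le p$ is needed. The same restriction appears in the extensions to hyperbolic space \cite{N} and to weighted cones \cite{GLM}.

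The embedding itself holds for every $q$, so one may ask whether (\ref{eq:alvino}) and the P\'olya--Szeg\H o inequality persist for $q>p$. The best constant in this range is described in \cite{CRT} as having remained essentially open since \cite{A}, and Theorem 1 of that paper states that (\ref{eq:alvino}) holds for all $p<q\le\infty$. We show here that this statement is incorrect, and we describe what happens instead. The step at which its proof fails is identified in Remark \ref{rem:CRT}.

Write the best constant as $K(q)A_{n,p}$, so that (\ref{eq:alvino}) means $K(q)\le1$. In section \ref{sec:dual} we use K\"othe duality to express $K(q)$ as the norm of an integral operator with values in a normed Lorentz space. It follows that $\log K(q)$ is a convex function of $1/q$, and that
\[
K(\infty)=\frac{\Gamma(1-\frac1p)\,\Gamma(1+\frac1{p^*})}{\Gamma(1-\frac1n)}>1 .
\]
This value is attained by a bounded function which is constant on a ball and whose gradient is singular along the boundary sphere. That an optimal gradient need not be radially decreasing is familiar from the study of functions whose gradients have a prescribed rearrangement \cite{ALT,FP,T,C}, and the case $q=\infty$ is close in spirit to that work.

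Finite $q$ is more delicate. Moving the large values of the gradient away from the origin produces a gain, and one has to decide whether it exceeds the resulting loss in Hardy's inequality. Section \ref{sec:gain} provides upper and lower estimates for the gain. In section \ref{sec:critical} they yield a necessary condition and a sufficient condition for (\ref{eq:alvino}), both explicit and of the same form. We deduce that there is an index $q_0=q_0(n,p)$ with
\[
\frac{(n-1)p}{n-p}<q_0<\infty
\]
such that $K=1$ on $[1,q_0]$, while $K$ is continuous and strictly increasing on $[q_0,\infty]$.

Section \ref{sec:size} is devoted to the size of $q_0$. We prove that $q_0-1$ is comparable, with absolute constants, to $(p-1)p^*\log(ep^*)$. Moreover, if $p^*\to\infty$ then
\[
q_0\sim\frac{p^*\log p^*}{\psi(1)-\psi(1-\frac1p)}\qquad\text{and}\qquad K(q)=K(\infty)^{1-q_0/q+o(1)}
\]
uniformly in $q\ge q_0$, where $\psi=\Gamma'/\Gamma$. We do not obtain a closed formula for $q_0$, nor for $K(q)$ when $q_0<q<\infty$.

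The P\'olya--Szeg\H o inequality behaves differently, since with constant one it fails as soon as $q>p$. In section \ref{sec:PS} we show that its best constant is $(p/q)^{1/q}(p'/q')^{1/q'}$. The upper bound comes from a theorem of Barza, Kolyada and Soria \cite{BKS}, which is based on Halperin's level functions \cite{H}. Our contribution there is the sharpness. Section \ref{sec:examples} contains examples. For instance, if $n=3$ and $p=2$ then $9<q_0<14$.

\section{Preliminaries}\label{sec:prel}

The word decreasing is used in the wide sense, $|E|$ is the Lebesgue measure of $E$, $B$ is Euler's beta function, and a prime on an exponent denotes the conjugate exponent. Integrals without limits are taken over $(0,\infty)$, and $\|\cdot\|_{(s)}$ is the norm of $L^s((0,\infty),dt/t)$.

We write $g\prec f$ if $\int_0^tg^*\le\int_0^tf^*$ for all $t>0$. Three classical facts will be used \cite[Chapter 2]{BS}. The Hardy--Littlewood inequality states that $\int|fg|\le\int f^*g^*$, and it implies $fg\prec f^*g^*$. By Hardy's lemma, $g\prec f$ implies $\int g^*h\le\int f^*h$ for every decreasing $h\ge0$. Finally,
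\begin{equation}\label{eq:resonant}
\int f^*g^*=\sup\Big\{\int|f|v:\ v\ge0,\ v^*=g^*\Big\}.
\end{equation}

Unless stated otherwise, $n\ge2$, $1<p<n$ and $p\le q\le\infty$. We put
\[
a=\frac1{p'},\qquad b=\frac1{p^*},\qquad\theta=a+b=1-\frac1n,\qquad r=q',\qquad\gamma=ra .
\]
Thus $0<\gamma\le1$, and $\gamma<1$ when $q>p$. For measurable $F\ge0$ on $(0,\infty)$ let
\[
\Lambda(F)=\int F^*(t)\,t^{\gamma-1}\,dt=\frac1\gamma\int|\{F>\lambda\}|^\gamma\,d\lambda ,
\]
so that $\|h\|_{p',r}^r=\Lambda(h^r)$ for $h\ge0$. By (\ref{eq:resonant}), $\Lambda(F)$ is the supremum of $\int Fv$ over all weights $v$ with $v^*(t)=t^{\gamma-1}$. Hence $\Lambda$ satisfies Fatou's lemma and Minkowski's integral inequality. We also have, for $h\ge0$,
\begin{equation}\label{eq:kothe}
\|h\|_{p',r}=\sup\Big\{\int gh:\ g\ge0,\ \|g\|_{p,q}\le1\Big\}.
\end{equation}
Indeed, the supremum is at most $\|h\|_{p',r}$ by the Hardy--Littlewood and H\"older inequalities. If $h$ is bounded with bounded support, then equality in H\"older's inequality is attained by the function $h^*(t)^{r-1}t^{\gamma-1}$. This function is decreasing, so (\ref{eq:resonant}) applies. The general case follows by monotone convergence.

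Let $V$ be the set of all $u\in W^{1,1}_{\rm loc}(\R^n)$ such that $|\{|u|>\lambda\}|<\infty$ for every $\lambda>0$. For $u\in V$ put $u^\star(x)=u^*(\omega_n|x|^n)$. The next fact is well known, see e.g. \cite[Lemma 4.1]{CP}. We recall the argument.

\begin{fact}\label{fact:sym}
Let $u\in V$ and $|\nabla u|\in L^1+L^\infty$. Then $u^*$ is locally absolutely continuous on $(0,\infty)$, and the function $g(t)=-n\omega_n^{1/n}t^\theta(u^*)'(t)$, which is equimeasurable with $|\nabla u^\star|$, satisfies $g\prec|\nabla u|$.
\end{fact}

\begin{proof}
For $0<s<t$ the coarea formula and the isoperimetric inequality give
\[
n\omega_n^{1/n}s^\theta\big(u^*(s)-u^*(t)\big)\le\int_{\{u^*(t)<|u|<u^*(s)\}}|\nabla u|\,dx .
\]
The set on the right has measure at most $t-s$, and disjoint intervals $(s,t)$ give disjoint sets. This proves the local absolute continuity. Subdividing the intervals, we also get $\int_Eg\le\int_0^{|E|}|\nabla u|^*$ for every open set $E$, and hence for every measurable $E$.
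\end{proof}

\begin{definition}
For $1\le q\le\infty$, $K(q)$ denotes the smallest constant such that
\[
\|u\|_{p^*,q}\le K(q)A_{n,p}\|\nabla u\|_{p,q}
\]
for all $u\in V$ with $|\nabla u|\in L^{p,q}$.
\end{definition}

By Alvino's theorem, $K(q)=1$ for $1\le q\le p$.

\section{The constant $K(q)$ and K\"othe duality}\label{sec:dual}

For non-negative functions $g$ and $\ph$ on $(0,\infty)$ define
\[
Hg(t)=b\,t^b\int_t^\infty g(s)s^{-\theta}\,ds,\qquad T\ph(s)=b\,s^{-\theta}\int_0^s\ph(t)t^{b-1}\,dt .
\]
By Tonelli's theorem,
\begin{equation}\label{eq:adjoint}
\int Hg(t)\,\ph(t)\,\frac{dt}t=\int g(s)\,T\ph(s)\,ds .
\end{equation}

\begin{proposition}\label{prop:dual}
For $p\le q\le\infty$ we have
\[
K(q)=\sup\{\|T\ph\|_{p',r}:\ \ph\ge0,\ \|\ph\|_{(r)}\le1\}.
\]
\end{proposition}

\begin{proof}
Denote the supremum by $N$. Let $u\in V$ with $|\nabla u|\in L^{p,q}$, and let $g$ be as in Fact \ref{fact:sym}. Since $u^*$ vanishes at infinity and $A_{n,p}=(bn\omega_n^{1/n})^{-1}$, we have $t^bu^*(t)=A_{n,p}Hg(t)$. By (\ref{eq:adjoint}) and Hardy's lemma,
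\[
\int Hg\,\ph\,\frac{dt}t\le\int g^*(T\ph)^*\le\int|\nabla u|^*(T\ph)^*\le\|\nabla u\|_{p,q}\|T\ph\|_{p',r}.
\]
Hence $\|Hg\|_{(q)}\le N\|\nabla u\|_{p,q}$, that is $K(q)\le N$.

Conversely, for $0\le g\in L^{p,q}(0,\infty)$ put
\begin{equation}\label{eq:ug}
u_g(x)=\frac1{n\omega_n^{1/n}}\int_{\omega_n|x|^n}^\infty g(s)s^{-\theta}\,ds .
\end{equation}
The integral converges for $x\ne0$ because $\theta>1/p'$. We have $u_g\in V$ and $|\nabla u_g(x)|=g(\omega_n|x|^n)$, and so $\|Hg\|_{(q)}\le K(q)\|g\|_{p,q}$. Now (\ref{eq:adjoint}) and (\ref{eq:kothe}) give $N\le K(q)$.
\end{proof}

\begin{proposition}\label{prop:convex}
For $p\le q\le\infty$ we have
\begin{equation}\label{eq:upper}
K(q)^r\le b\,B(\gamma,b).
\end{equation}
Moreover $\log K(q)$ is a convex function of $1/q\in[0,1/p]$.
\end{proposition}

\begin{proof}
Since $bs^{-b}t^{b-1}dt$ is a probability measure on $(0,s)$, Jensen's inequality gives
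\[
(T\ph)^r(s)\le b\int s^{-\gamma-b}\chi_{(t,\infty)}(s)\,\ph(t)^rt^{b-1}\,dt .
\]
The value of $\Lambda$ at the function $s\mapsto s^{-\gamma-b}\chi_{(t,\infty)}(s)$ is
\[
\int(t+s)^{-\gamma-b}s^{\gamma-1}\,ds=t^{-b}B(\gamma,b).
\]
By Minkowski's inequality $\|T\ph\|_{p',r}^r\le bB(\gamma,b)\|\ph\|_{(r)}^r$, which proves (\ref{eq:upper}).

Now let $1/q=(1-\tau)/q_1+\tau/q_2$, where $0<\tau<1$ and $q_1,q_2\in[p,\infty]$, and let $r_i=q_i'$. Given $\ph\ge0$ with $\|\ph\|_{(r)}=1$, put $h_i=T(\ph^{r/r_i})$. Then $\|h_i\|_{p',r_i}\le K(q_i)$, and by H\"older's inequality
\[
(T\ph)^r\le h_1^{r(1-\tau)}h_2^{r\tau}\prec(h_1^*)^{r(1-\tau)}(h_2^*)^{r\tau}.
\]
The weight $t^{\gamma-1}$ is decreasing. So Hardy's lemma and H\"older's inequality yield
\[
\|T\ph\|_{p',r}^r\le\int(t^ah_1^*)^{r(1-\tau)}(t^ah_2^*)^{r\tau}\,\frac{dt}t\le K(q_1)^{r(1-\tau)}K(q_2)^{r\tau}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:weak}
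The best constant in the inequality $\|u\|_{p^*,\infty}\le C\|\nabla u\|_{p,\infty}$, $u\in V$, is
\[
C=\frac1{n\omega_n^{1/n}}\,B\Big(\frac1{p'},\frac1{p^*}\Big).
\]
Equivalently $K(\infty)=bB(a,b)$, and this number is larger than $1$. Equality holds for
\[
U(x)=\int_{\max\{|x|,1\}}^\infty(\rho^n-1)^{-1/p}\,d\rho .
\]
\end{theorem}

\begin{proof}
By (\ref{eq:upper}) we have $K(\infty)\le bB(a,b)$. The set $\{|\nabla U|>\lambda\}$ is the shell $\{1<|x|^n<1+\lambda^{-p}\}$, whose measure is $\omega_n\lambda^{-p}$. Hence $\|\nabla U\|_{p,\infty}=\omega_n^{1/p}$. On the unit ball $U$ is equal to
\[
\frac1n\int s^{-1/p}(1+s)^{-\theta}\,ds=\frac1nB(a,b),
\]
so $\|U\|_{p^*,\infty}\ge\omega_n^bB(a,b)/n$. Since $b-1/p=-1/n$, the upper bound is attained. Finally,
\[
bB(a,b)=b\int_0^1x^{b-1}(1-x)^{a-1}\,dx>b\int_0^1x^{b-1}\,dx=1.\qedhere
\]
\end{proof}

Replacing $(\rho^n-1)^{-1/p}$ by an increasing sequence of non-negative smooth minorants with compact support in $(1,\infty)$, we see that the constant is the same for the class $C_c^\infty(\R^n)$.

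\begin{remark}\label{rem:CRT}
The function $U$ is a counterexample to Theorem 1 of \cite{CRT} (we use the numbering of the arXiv version). It also shows that $|x|^{-(n-p)/p}$ is not extremal for $q=\infty$, contrary to Theorem 3 there. Step 1 of the proof in \cite[Section 3]{CRT} assumes that the symmetric rearrangement of $|\nabla u|$ commutes with the substitution $|x|\mapsto|x|^{p/q}$. This is true when $|\nabla u|$ is radially decreasing. It is false in general, even if $u$ itself is radially decreasing, because the substitution does not preserve measure.
\end{remark}

\section{An inequality for rearrangements}\label{sec:gain}

In this section $\gamma$ is any number in $(0,1)$. By the Hardy--Littlewood inequality, $\Lambda(F)\ge\int Ft^{\gamma-1}dt$, with equality for decreasing $F$. We shall estimate the difference. Let
\[
k(\tau)=(\tau-1)^{\gamma-1}-\tau^{\gamma-1}>0,\qquad\tau>1,
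\]
and for $\eta>-1$ define
\[
\kappa(\gamma,\eta)=\int_1^\infty\tau^{-\gamma-\eta}k(\tau)\,d\tau=\int_0^1x^{\eta-1}\big((1-x)^{\gamma-1}-1\big)\,dx .
\]
Direct integration gives
\begin{equation}\label{eq:kappa1}
\kappa(\gamma,-\gamma)=\frac1\gamma,\qquad1+\eta\,\kappa(\gamma,\eta)=\eta B(\gamma,\eta)\quad(\eta>0),
\end{equation}
and
\begin{equation}\label{eq:kappa2}
\kappa(\gamma,0)=\psi(1)-\psi(\gamma)=(1-\gamma)\sum_{j=0}^\infty\frac1{(j+1)(j+\gamma)} .
\end{equation}
By the binomial series, $\kappa(\gamma,\eta)=\sum_{j\ge1}c_j/(j+\eta)$, where the $c_j>0$ depend only on $\gamma$. Consequently
\begin{equation}\label{eq:kappa3}
\kappa(\gamma,\eta)\ \text{ lies between }\ \kappa(\gamma,0)\ \text{ and }\ \frac{\kappa(\gamma,0)}{1+\eta}.
\end{equation}

\begin{theorem}\label{th:gain}
Let $F$ be a positive $C^1$ function on $(0,\infty)$ with $F(0+)=0$, and let $\eta\ge-\gamma$. Then
\[
\Lambda(F)\le\int F\,t^{\gamma-1}\,dt+\kappa(\gamma,\eta)\int\big(tF'+(\gamma+\eta)F\big)_+\,t^{\gamma-1}\,dt .
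\]
\end{theorem}

\begin{proof}
We write $F$ as a superposition of functions which jump once and then decrease. Let $\delta=\gamma+\eta\ge0$ and
\[
m(t)=\min\Big\{\frac{F'(t)}{F(t)},-\frac\delta t\Big\},\qquad\nu(t)=F'(t)-m(t)F(t)=\Big(F'(t)+\frac\delta tF(t)\Big)_+ .
\]
For $s>0$ put $e_s(t)=\chi_{(s,\infty)}(t)\exp\int_s^tm$. On $(s,\infty)$ the function $e_s$ is decreasing and $e_s(t)\le(t/s)^{-\delta}\le1$. Solving the equation $F'=mF+\nu$, we get
\[
F(t)=F(t_0)e_{t_0}(t)+\int_{t_0}^te_s(t)\nu(s)\,ds,\qquad0<t_0<t .
\]
Letting $t_0\to0$ gives $F=\int e_s\,\nu(s)\,ds$.

Since $e_s^*(t)=e_s(s+t)$, we have
\begin{align*}
\Lambda(e_s)=\int_s^\infty e_s(t)(t-s)^{\gamma-1}\,dt
&=\int e_s(t)t^{\gamma-1}\,dt+s^\gamma\int_1^\infty e_s(s\tau)k(\tau)\,d\tau\\
&\le\int e_s(t)t^{\gamma-1}\,dt+\kappa(\gamma,\eta)s^\gamma .
\end{align*}
Multiply by $\nu(s)$ and integrate in $s$. Minkowski's inequality and Tonelli's theorem complete the proof.
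\end{proof}

The same constant occurs in a lower estimate.

\begin{lemma}\label{lem:power}
Let $\mu,\eta>0$ and $F(t)=\min\{t^\mu,t^{-\gamma-\eta}\}$. Then
\[
\Lambda(F)\ge\frac{1+\mu\,\kappa(\gamma,\eta)}{\mu+\gamma}+\frac1\eta .
\]
\end{lemma}

\begin{proof}
Let $\delta=\gamma+\eta$. For $0<\lambda<1$ we have $\{F>\lambda\}=(\alpha,\beta)$, where $\alpha=\lambda^{1/\mu}$ and $\beta=\lambda^{-1/\delta}$. Hence
\begin{align*}
\Lambda(F)-\int Ft^{\gamma-1}\,dt
&=\frac1\gamma\int_0^1\big((\beta-\alpha)^\gamma-\beta^\gamma+\alpha^\gamma\big)\,d\lambda
=\int_0^1\alpha^\gamma\int_1^{\beta/\alpha}k(\tau)\,d\tau\,d\lambda\\
&=\frac\mu{\mu+\gamma}\int_1^\infty\tau^{-\delta(\mu+\gamma)/(\mu+\delta)}k(\tau)\,d\tau
\ge\frac\mu{\mu+\gamma}\,\kappa(\gamma,\eta).
\end{align*}
In the third equality we used that $\beta/\alpha>\tau$ if and only if $\lambda<\tau^{-\mu\delta/(\mu+\delta)}$. It remains to note that $\int Ft^{\gamma-1}dt=1/(\mu+\gamma)+1/\eta$.
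\end{proof}

\section{The critical index $q_0$}\label{sec:critical}

\subsection{Conditions for Alvino's inequality}
In this subsection $p<q<\infty$, so that $r>1$ and $\gamma=q'/p'<1$.

\begin{theorem}\label{th:criteria}
We have $K(q)\ge1$, and the following statements hold.
\begin{itemize}
\item[(i)] If $K(q)=1$, then the number $\kappa=\psi(1)-\psi(\gamma)$ satisfies
\begin{equation}\label{eq:nec}
\Big(1+\frac\kappa{p^*}\Big)^q\le1+q\kappa\Big(\frac1{p^*}+\frac1{p'}\Big).
\end{equation}
\item[(ii)] If for some $0<\eps\le1$ the number $\kappa=\kappa(\gamma,-\eps\gamma)$ satisfies
\begin{equation}\label{eq:suf}
\Big(1+\frac\kappa{p^*}\Big)^q\le1+q\kappa\Big(\frac1{p^*}+\frac\eps{p'}\Big),
\end{equation}
then $K(q)=1$. In particular $K(q)=1$ whenever
\begin{equation}\label{eq:suf1}
\Big(1+\frac{p'}{q'p^*}\Big)^{q-1}\le q .
\end{equation}
\end{itemize}
\end{theorem}

The proof needs two lemmas. For $z\ge0$ let $\Theta(z)=z^r-1-r(z-1)$. By convexity $\Theta\ge0$.

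\begin{lemma}\label{lem:legendre}
Let $\kappa,\eps>0$. Then {\rm(\ref{eq:suf})} holds if and only if
\begin{equation}\label{eq:pointwise}
\kappa\big(rb(z-1)-\eps\gamma\big)_+\le\Theta(z)\qquad\text{for all }z\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Theta\ge0$, the positive part in (\ref{eq:pointwise}) may be dropped. The concave function $\kappa rb(z-1)-\Theta(z)$ attains its maximum at $z=(1+\kappa b)^{q-1}$, and the maximum equals
\[
\frac{(1+\kappa b)^q-1-q\kappa b}{q-1}.
\]
As $(q-1)\gamma=qa$, this is at most $\kappa\eps\gamma$ exactly when (\ref{eq:suf}) holds.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\mu>0$ and $0<\eta\le rb$, and put $z_1=1+\frac{\mu+\gamma}{rb}$ and $z_2=1-\frac\eta{rb}$. Then
\begin{equation}\label{eq:test}
K(q)^r\Big(\frac{z_1^r}{\mu+\gamma}+\frac{z_2^r}\eta\Big)\ge\frac{1+\mu\,\kappa(\gamma,\eta)}{\mu+\gamma}+\frac1\eta .
\end{equation}
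In particular,
\begin{equation}\label{eq:lower}
K(q)\ge z_1^{-1/q}\Big(1+\frac\mu{z_1}\,\kappa(\gamma,rb)\Big)^{1/r},\qquad z_1=p^*\Big(\frac\mu r+\theta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:power} and $h=F^{1/r}$. Let $z(t)=z_1$ for $t<1$ and $z(t)=z_2\ge0$ for $t>1$. Then $(t^\theta h)'=bz\,t^{\theta-1}h$, so $h=T\ph$ with $\ph=z\,t^ah\ge0$. Moreover
\[
\|\ph\|_{(r)}^r=\int z^rF\,t^{\gamma-1}\,dt=\frac{z_1^r}{\mu+\gamma}+\frac{z_2^r}\eta .
\]
Thus (\ref{eq:test}) follows from Proposition \ref{prop:dual} and Lemma \ref{lem:power}. For $\eta=rb$ it reads $K(q)^rz_1^r\ge z_1+\mu\kappa(\gamma,rb)$, which is (\ref{eq:lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criteria}]
Multiplying (\ref{eq:test}) by $\eta$ and letting $\eta\to0$, we get $K(q)\ge1$.

(i) If $K(q)=1$, then (\ref{eq:test}) gives
\[
z_1^r-1-\mu\,\kappa(\gamma,\eta)\ge(\mu+\gamma)\,\frac{1-z_2^r}\eta .
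\]
As $\eta\to0$ the right side tends to $(\mu+\gamma)/b=r(z_1-1)$. Hence $\Theta(z_1)\ge\mu\,\kappa(\gamma,0)$. Here $\mu=rb(z_1-1)-\gamma$ is an arbitrary positive number. So (\ref{eq:pointwise}) holds with $\eps=1$ and $\kappa=\kappa(\gamma,0)$, and Lemma \ref{lem:legendre} gives (\ref{eq:nec}).

(ii) By Proposition \ref{prop:dual} we must show that $\Lambda((T\ph)^r)\le\|\ph\|_{(r)}^r$ for $\ph\ge0$. We may assume that $\ph$ is continuous, vanishes for large $t$, and is a positive multiple of $t$ for small $t$. Indeed, such functions are dense in the positive cone of $L^r(dt/t)$, convergence in that space implies pointwise convergence of $T\ph$, and $\Lambda$ satisfies Fatou's lemma.

The function $h=T\ph$ is then positive and $C^1$. It is a multiple of $t^{1-a}$ near $0$ and a multiple of $t^{-\theta}$ near $\infty$. Put $F=h^r$ and $z=t^{-a}\ph/h\ge0$. From $th'=(bz-\theta)h$ we obtain
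\begin{equation}\label{eq:ode}
tF'+\gamma F=rb(z-1)F .
\end{equation}
Since $t^\gamma F$ vanishes at $0$ and at $\infty$, it follows that $\int(z-1)Ft^{\gamma-1}dt=0$. Therefore
\begin{equation}\label{eq:remainder}
\|\ph\|_{(r)}^r=\int z^rF\,t^{\gamma-1}\,dt=\int F\,t^{\gamma-1}\,dt+\int\Theta(z)F\,t^{\gamma-1}\,dt .
\end{equation}
This is Hardy's inequality with its exact remainder, in the spirit of the ground state representations of \cite{FS}. On the other hand, Theorem \ref{th:gain} with $\eta=-\eps\gamma$ and (\ref{eq:ode}) give
\[
\Lambda(F)\le\int F\,t^{\gamma-1}\,dt+\int\kappa\big(rb(z-1)-\eps\gamma\big)_+F\,t^{\gamma-1}\,dt .
\]
By Lemma \ref{lem:legendre} and (\ref{eq:remainder}), the right side is at most $\|\ph\|_{(r)}^r$.

For $\eps=1$ we have $\kappa=1/\gamma$ by (\ref{eq:kappa1}). The right side of (\ref{eq:suf}) then equals $q(1+b/\gamma)$, so (\ref{eq:suf}) becomes (\ref{eq:suf1}).
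\end{proof}

\begin{remark}\label{rem:monotone}
The left side of (\ref{eq:nec}) minus its right side is a convex function of $\kappa$ vanishing at $0$. So if (\ref{eq:nec}) fails for some $\kappa>0$, it fails for all larger $\kappa$.
\end{remark}

\subsection{The range of validity}

\begin{theorem}\label{th:main}
Let $n\ge2$ and $1<p<n$. There is a number $q_0=q_0(n,p)$ with
\[
\frac{(n-1)p}{n-p}<q_0<\infty
\]
such that {\rm(\ref{eq:alvino})} holds for $1\le q\le q_0$ and fails for $q_0<q\le\infty$. The function $K$ is equal to $1$ on $[1,q_0]$. On $[q_0,\infty]$ it is continuous and strictly increasing, and
\begin{equation}\label{eq:chord}
K(q)\le K(\infty)^{1-q_0/q}.
\end{equation}
\end{theorem}

\begin{proof}
Let $f(x)=\log K(1/x)$ for $0\le x\le1/p$. By Proposition \ref{prop:convex} and Theorems \ref{th:weak} and \ref{th:criteria}, $f$ is finite, convex and non-negative, with $f(0)>0$ and $f(1/p)=0$. Hence $f$ is decreasing, and it is continuous on $(0,1/p]$.

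Letting $q\to\infty$ in (\ref{eq:lower}) with $\mu$ fixed, we obtain
\[
\lim_{q\to\infty}K(q)\ge1+\frac\mu{\mu+\theta}\,b\,\kappa(a,b).
\]
By (\ref{eq:kappa1}), the right side tends to $bB(a,b)=K(\infty)$ as $\mu\to\infty$. So $f$ is also continuous at $0$, and its zero set is an interval $[x_0,1/p]$ with $x_0>0$. Put $q_0=1/x_0$. For $0\le x<y\le x_0$, convexity gives
\[
f(y)\le\frac{x_0-y}{x_0-x}\,f(x)<f(x).
\]
This proves the strict monotonicity, and the case $x=0$ is (\ref{eq:chord}).

Finally let $q=(n-1)p/(n-p)=1+p^*/p'$, which is larger than $p$. The left side of (\ref{eq:suf1}) is then $(1+1/q)^{q-1}<e^{1-1/q}\le q$. Hence (\ref{eq:suf1}) holds also for slightly larger values of $q$, and so $q_0>(n-1)p/(n-p)$.
\end{proof}

\section{The size of $q_0$}\label{sec:size}

Let $D_p=\kappa(a,0)=\psi(1)-\psi(1/p')$. In (\ref{eq:kappa2}), keeping only the first term gives a lower bound, and using $j+a\ge a(j+1)$ gives an upper bound:
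\begin{equation}\label{eq:Dp}
\frac1{p-1}\le D_p\le\frac{\pi^2}{6(p-1)} .
\end{equation}

\begin{theorem}\label{th:asymptotic}
Let $n$ and $p$ vary in any way such that $p^*\to\infty$. Then
\[
q_0\sim\frac{p^*\log p^*}{D_p},\qquad\log K(\infty)\sim\frac{D_p}{p^*},
\]
and
\[
\sup_{q_0\le q\le\infty}\Big|\frac{\log K(q)}{\log K(\infty)}-\Big(1-\frac{q_0}q\Big)\Big|\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
We may assume that $p^*\ge6$. Then $p\ge3/2$, $a\ge1/3$ and $pD_p\le\pi^2/2$. Put $Q=p^*\log p^*/D_p$, so that $Q/p\to\infty$.

Fix $c>0$. Uniformly for $q\ge cQ$ we have $\gamma/a=r\to1$ and $(1-\gamma)/(1-a)=r(1-p/q)\to1$. Hence by (\ref{eq:kappa2}),
\begin{equation}\label{eq:uniform}
\kappa(\gamma,0)\sim D_p\qquad\text{uniformly for }q\ge cQ .
\end{equation}

Let $q=cQ$ with $c>1$, and let $\kappa=\kappa(\gamma,0)$. Then $q\kappa\sim c\,p^*\log p^*$ and $\kappa/p^*\to0$. The logarithm of the left side of (\ref{eq:nec}) is therefore equivalent to $c\log p^*$, and that of the right side to $\log p^*$. So (\ref{eq:nec}) eventually fails, and $q_0<cQ$.

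Let $q=cQ$ with $c<1$. Choose $\eps>0$ with $c<1-\eps$, and let $\kappa=\kappa(\gamma,-\eps\gamma)$. By (\ref{eq:kappa3}) we have $\kappa(\gamma,0)\le\kappa\le\kappa(\gamma,0)/(1-\eps)$. Thus eventually
\[
\Big(1+\frac\kappa{p^*}\Big)^q\le e^{q\kappa/p^*}\le p^*\le\frac{\eps q\kappa}3 .
\]
Hence (\ref{eq:suf}) holds, and $q_0\ge cQ$. This proves that $q_0\sim Q$.

Next, $K(\infty)=1+\kappa(a,b)/p^*$ by (\ref{eq:kappa1}), and $\kappa(a,b)\sim D_p$ by (\ref{eq:kappa3}). This gives the second assertion.

For the last one, apply (\ref{eq:lower}) with $\mu=\log p^*$. By (\ref{eq:kappa3}) and (\ref{eq:uniform}) we have, uniformly for $q_0\le q<\infty$,
\[
\frac\mu{z_1}\sim\frac1{p^*},\qquad\kappa(\gamma,rb)\sim D_p,\qquad\log z_1\sim\log p^* .
\]
Therefore
\[
\log K(q)\ge(1+o(1))\frac{D_p}{p^*}-(1+o(1))\frac{\log p^*}q=\Big(1-\frac{q_0}q+o(1)\Big)\log K(\infty).
\]
The opposite estimate is (\ref{eq:chord}).
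\end{proof}

\begin{corollary}
There are absolute constants $C_1,C_2>0$ such that for all $n\ge2$ and $1<p<n$,
\[
C_1(p-1)\,p^*\log(ep^*)\le q_0-1\le C_2(p-1)\,p^*\log(ep^*).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{th:asymptotic} and (\ref{eq:Dp}), the estimates hold for $p^*\ge P$, where $P$ is an absolute constant. Let $p^*\le P$. Since $q_0>p$, it is enough to find a constant $C>1$, depending only on $P$, such that $K(q)>1$ for $q=1+C(p-1)$.

For this $q$, (\ref{eq:kappa2}) gives $\kappa(\gamma,0)\ge(1-\gamma)/\gamma=(C-1)/q$. By Remark \ref{rem:monotone} it suffices to show that (\ref{eq:nec}) fails for $\kappa=(C-1)/q$. Put $y=\kappa/p^*$. Then $(C-1)/P\le qy\le C$ and $q\le CP$. By Taylor's formula,
\begin{align*}
\frac{(1+y)^q-1-qy}{q-1}&=q\int_0^y(y-s)(1+s)^{q-2}\,ds\\
&\ge\frac{(qy)^2}{2(q+qy)}\ge\frac{(C-1)^2}{2CP^2(P+1)} .
\end{align*}
For large $C$ the last number is at least $1$. Since $q\kappa/p'=(C-1)(p-1)/p<q-1$, inequality (\ref{eq:nec}) then fails.
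\end{proof}

\section{The P\'olya--Szeg\H o inequality}\label{sec:PS}

In this section $n\ge2$ and $1<p<q\le\infty$, and we do not require $p<n$. As before $\gamma=q'/p'$. Let
\[
c_{p,q}=\Big(\frac pq\Big)^{1/q}\Big(\frac{p'}{q'}\Big)^{1/q'},\qquad c_{p,\infty}=p' .
\]
By the weighted arithmetic--geometric mean inequality, $1/c_{p,q}<1/p+1/p'=1$. We shall use the following result of Barza, Kolyada and Soria.

\begin{fact}[\cite{BKS}]\label{fact:BKS}
For every $g\in L^{p,q}(0,\infty)$,
\[
\|g\|_{p,q}\le c_{p,q}\sup\Big\{\int|gh|:\ \|h\|_{p',q'}\le1\Big\}.
\]
\end{fact}

\begin{theorem}\label{th:PS}
For every $u\in V$ with $|\nabla u|\in L^{p,q}$,
\[
\|\nabla u^\star\|_{p,q}\le c_{p,q}\|\nabla u\|_{p,q}.
\]
The constant is the best possible, even for compactly supported Lipschitz functions.
\end{theorem}

\begin{proof}
Let $g$ be as in Fact \ref{fact:sym}. By Hardy's lemma, for every $h$,
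\[
\int|gh|\le\int|\nabla u|^*h^*\le\|\nabla u\|_{p,q}\|h\|_{p',q'}.
\]
The inequality follows by applying Fact \ref{fact:BKS} to the truncations $\min\{g,j\}\chi_{(0,j)}$ and letting $j\to\infty$.

For the sharpness we let $u$ drop from $1$ to $0$ across a thin shell of variable thickness. Let $f$ be a smooth positive function on $[0,1]$ with integral $1$, and let $\Phi(s)=\int_0^sf$. Let $\sigma$ be the normalized surface measure on $S^{n-1}$, and put $\xi(y)=\sigma\{y':y_1'\ge y_1\}$. The function $\xi$ is Lipschitz on $S^{n-1}$ and carries $\sigma$ to Lebesgue measure on $[0,1]$. Define
\[
\ell=(\Phi^{-1})'\circ\xi .
\]
Then $\ell$ is positive and Lipschitz, and $\Phi^{-1}\circ\xi$ carries $\ell\,d\sigma$ to Lebesgue measure on $[0,1]$. Hence $\ell\,d\sigma$ is a probability measure, with respect to which $1/\ell=f\circ\Phi^{-1}\circ\xi$ is equimeasurable with $f$.

For $\eps>0$, $\rho\ge0$ and $y\in S^{n-1}$ let
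\[
u_\eps(\rho y)=\min\Big\{1,\Big(1-\frac{\rho-1}{\eps\ell(y)}\Big)_+\Big\}.
\]
The gradient of $u_\eps$ vanishes outside the shell $1<\rho<1+\eps\ell(y)$. In the shell its radial component is $-1/(\eps\ell(y))$, and its tangential component is bounded uniformly in $\eps$. The part of the shell lying over a set $E\subset S^{n-1}$ has measure $(1+O(\eps))\,n\omega_n\eps\int_E\ell\,d\sigma$. Consequently
\[
\|\nabla u_\eps\|_{p,q}=(1+O(\eps))\,\eps^{-1}(n\omega_n\eps)^{1/p}\,\|f\chi_{(0,1)}\|_{p,q}.
\]

For $0\le\lambda<1$, the set $\{u_\eps^\star>\lambda\}$ is the ball of radius $R(\lambda)$, where
\[
R(\lambda)^n=\int_{S^{n-1}}\big(1+\eps(1-\lambda)\ell\big)^n\,d\sigma .
\]
Thus $R(1)=1$ and $R'(\lambda)=-\eps(1+O(\eps))$ uniformly in $\lambda$. So $|\nabla u_\eps^\star|=(1+O(\eps))/\eps$ on a shell of measure $(1+O(\eps))\,n\omega_n\eps$, and $\nabla u_\eps^\star=0$ elsewhere. It follows that
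\[
\lim_{\eps\to0}\frac{\|\nabla u_\eps^\star\|_{p,q}}{\|\nabla u_\eps\|_{p,q}}=\frac{\|\chi_{(0,1)}\|_{p,q}}{\|f\chi_{(0,1)}\|_{p,q}} .
\]

Now take $f(s)=\gamma(s+\eta)^{\gamma-1}/\big((1+\eta)^\gamma-\eta^\gamma\big)$ with $\eta>0$. As $\eta\to0$ we have $f(s)\le(1+o(1))\gamma s^{\gamma-1}$ uniformly in $s$. Moreover
\[
\|\gamma s^{\gamma-1}\chi_{(0,1)}\|_{p,q}=\gamma^{1/q'},\qquad\|\chi_{(0,1)}\|_{p,q}=(p/q)^{1/q},
\]
where the last expression means $1$ for $q=\infty$. Hence the best constant is at least $(p/q)^{1/q}\gamma^{-1/q'}=c_{p,q}$.
\end{proof}

Thus for $p<n$ and $p<q\le q_0$, Alvino's inequality remains true although the symmetrization inequality behind its original proof fails.

\section{Examples}\label{sec:examples}

\begin{example}
\emph{If $n=3$ and $p=2$, then $9<q_0<14$ and}
\[
K(\infty)=\frac{\sqrt\pi\,\Gamma(7/6)}{\Gamma(2/3)}=1.214\ldots
\]
\end{example}

\begin{proof}
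Here $p^*=6$, and $K(\infty)$ is given by Theorem \ref{th:weak}. For $q=9$ the left side of (\ref{eq:suf1}) is $(35/27)^8<8$, so (\ref{eq:suf1}) holds in a neighbourhood of $9$. For $q=14$ we have $\gamma=7/13$. By concavity of $\psi$,
\[
\psi(1)-\psi(7/13)\ge\psi(1)-\psi(1/2)-\frac{\psi'(1/2)}{26}=2\log2-\frac{\pi^2}{52}>1.19 .
\]
For $\kappa=1.19$ the left side of (\ref{eq:nec}) exceeds $12.5$, while the right side is less than $12.2$. By Remark \ref{rem:monotone}, $K(14)>1$.
\end{proof}

\begin{example}
\emph{If $n=2$ and $p\uparrow2$, then}
\[
q_0\sim\frac2{\log2}\cdot\frac1{2-p}\,\log\frac1{2-p}.
\]
\end{example}

\begin{proof}
We have $p^*\sim4/(2-p)$ and $D_p\to\psi(1)-\psi(1/2)=2\log2$. Apply Theorem \ref{th:asymptotic}.
\end{proof}

The last example explains why $p=1$ has been excluded.

\begin{example}
\emph{If $p=1$ and $q>1$, then {\rm(\ref{eq:alvino})} fails with every constant.}
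\end{example}

\begin{proof}
Let $g(s)=(s-1+\eta)^{-1}\chi_{(1,2)}(s)$ and $L=\log(1+1/\eta)$, where $\eta>0$. Since $tg^*(t)\le1$ and $\int g^*=L$, we have $\|g\|_{1,q}\le L^{1/q}$. The function $u_g$ of (\ref{eq:ug}) is at least $L/(2n\omega_n^{1/n})$ on a ball of measure $1$. Letting $\eta\to0$ gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Alvino, \emph{Sulla diseguaglianza di Sobolev in spazi di Lorentz}, Boll. Un. Mat. Ital. A (5) \textbf{14} (1977), 148--156.

\bibitem{ALT} A. Alvino, P.-L. Lions and G. Trombetti, \emph{On optimization problems with prescribed rearrangements}, Nonlinear Anal. \textbf{13} (1989), 185--220.

\bibitem{BKS} S. Barza, V. Kolyada and J. Soria, \emph{Sharp constants related to the triangle inequality in Lorentz spaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5555--5574.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

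\bibitem{CRT} D. Cassani, B. Ruf and C. Tarsi, \emph{Equivalent and attained version of Hardy's inequality in $\R^n$}, J. Funct. Anal. \textbf{275} (2018), 3303--3324; arXiv:1711.03763.

\bibitem{C} A. Cianchi, \emph{On the $L^q$ norm of functions having equidistributed gradients}, Nonlinear Anal. \textbf{26} (1996), 2007--2021.

\bibitem{CP} A. Cianchi and L. Pick, \emph{Sobolev embeddings into BMO, VMO, and $L_\infty$}, Ark. Mat. \textbf{36} (1998), 317--340.

\bibitem{FP} V. Ferone and M. R. Posteraro, \emph{Maximization on classes of functions with fixed rearrangement}, Differential Integral Equations \textbf{4} (1991), 707--718.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{GLM} P. Gurka, J. Lang and Z. Mihula, \emph{Quantitative analysis of optimal Sobolev--Lorentz embeddings with $\alpha$-homogeneous weights}, arXiv:2307.03127.

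\bibitem{H} I. Halperin, \emph{Function spaces}, Canad. J. Math. \textbf{5} (1953), 273--288.

\bibitem{N} V. H. Nguyen, \emph{The sharp Sobolev type inequalities in the Lorentz--Sobolev spaces in the hyperbolic spaces}, arXiv:2001.04018.

\bibitem{T} G. Talenti, \emph{Inequalities in rearrangement invariant function spaces}, in: Nonlinear Analysis, Function Spaces and Applications, Vol. 5, Prometheus, Prague, 1994, 177--230.

\end{thebibliography}

\end{document}
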